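# Regular Prices and Sales along a Demand Curve: Optimal Pricing with Privately Informed Loss-Averse Consumers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a monopolist with random costs whose consumers have private values and are expectations-based loss averse over both the product and money. For every smooth demand curve and every bounded cost distribution, an optimal price distribution exists. Whenever it is profitable, its lowest prices are continuously dispersed "sales", while prices above the marginal buyer's value are concentrated on rigid "regular prices". If costs are not too dispersed, we solve the problem in closed form. There is then a single regular price, and the depth and frequency of sales depend only on loss aversion. We identify the exact limit on cost dispersion under which this solution is optimal for all demand curves.

**JEL classification:** D42, D82, D91, E31.

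## 1 Introduction

Many retailers hold a product at one regular price for months and interrupt it with temporary sales (Nakamura and Steinsson, 2008; Eichenbaum et al., 2011). Classical monopoly theory predicts neither feature. A seller facing a downward-sloping demand curve adjusts her price when her cost changes, and for a given cost she gains nothing by randomizing (Myerson, 1981; Riley and Zeckhauser, 1983).

Heidhues and Kőszegi (2014) explain the pattern with the preferences of Kőszegi and Rabin (2006, 2007). Occasional low prices make it impossible for a consumer to plan never to buy. Once she expects to buy sometimes, she is attached to the product and accepts a high regular price as well. Their main result, however, concerns a consumer whose value is known. With a known value, even a classical monopolist ignores cost shocks as long as she wants to sell, so rigidity is a real puzzle only when demand slopes down. Private values also give sales a second possible role, that of screening. Heidhues and Kőszegi discuss extensions, but to our knowledge their problem has not been solved for a general demand curve.

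This paper treats that problem with an arbitrary smooth demand curve and an arbitrary bounded distribution of costs. We show that (i) sales arise in every profitable optimal policy, (ii) prices above the marginal buyer's value are always rigid, and (iii) under moderate cost shocks the seller does not use sales to screen at all.

Section 2 presents the model, and Section 3 reduces the seller's problem to a recursion. Our starting point is the secret reserve price of Balzer and Rosato (2025). They randomize the reserve so that the probability of winning rises continuously, but almost entirely at one threshold type. This builds up the attachment of higher types without changing who is effectively served. We use the same device at each threshold of a posted-price policy, and call it a *ramp*.

Their baseline model, like that of Hancart (2022), has no loss aversion over money, and their seller wants to smooth out every jump. With loss aversion over money this is no longer so. Each ramp may have to be completed by an atom, and a consumer may have several credible plans among which she chooses. We prove that chosen plans are nevertheless monotone in values, and that ramps completed by atoms are all the seller needs.

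Section 4 derives the optimal policy. Subsection 4.1 shows that, under moderate cost shocks, the seller picks one threshold and offers the Heidhues–Kőszegi distribution for that type. The shape of this distribution is theirs. What is new is its optimality against every demand curve, and the exact set of cost distributions for which that is true. Subsection 4.2 allows arbitrary cost shocks. In related models, Heidhues and Kőszegi (2005) and Spiegler (2012) show that loss aversion can make prices rigid, the former under conditions on costs and demand. Our rigidity result needs no condition on the dispersion of costs or the elasticity of demand, and it identifies which prices can remain flexible.

Section 5 concludes. Appendix A contains the proofs.

## 2 The Model

### 2.1 Environment

A monopolist sells to a unit mass of consumers with unit demand. Values $t\in[0,\bar t]$ are private. Their distribution $F$ is continuously differentiable, with density $f>0$ on $(0,\bar t)$, and we write $D=1-F$. We impose no hazard-rate condition.

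The marginal cost is random, nonnegative and bounded, with quantile function $c$. Let $C(q)=\int_0^q c$ and $\bar c=C(1)$.

The seller commits to a *policy*, which is a joint distribution of her cost and a nonnegative price. Each consumer, knowing the policy and her own value, forms a plan. The price is then drawn and she decides whether to buy.

Let $p$ be the quantile function of the price and $P(q)=\int_0^q p$, with the conventions $p(0-)=0$ and $p(1+)=\infty$. An *atom* is an interval of quantiles on which $p$ is constant.

### 2.2 Consumers' Preferences and Solution Concept

An outcome consists of consumption $\chi\in\{0,1\}$ and a payment $m$. Given a reference outcome $(\tilde\chi,\tilde m)$, type $t$ obtains
$$t\chi-m+\mu(t\chi-t\tilde\chi)+\mu(\tilde m-m),$$
where $\mu(x)=\eta x$ for $x\ge0$ and $\mu(x)=\eta\lambda x$ for $x<0$, with $\eta>0$ and $\lambda>1$. A random reference outcome is averaged over, independently of the realized outcome. We abbreviate
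$$a=1+\eta,\quad b=1+\eta\lambda,\quad \Lambda=b-a,\quad k=\Lambda/b,\quad h=1+\Lambda,\quad \sigma=b+\eta .$$

A plan assigns a purchase probability to each price. The solution concept is that of Kőszegi and Rabin (2006, 2007).

**Definition 1.** A plan is an *unacclimating personal equilibrium* (UPE) if it is optimal when the reference lottery is the one that the plan generates. A *preferred personal equilibrium* (PPE) is a UPE with the highest ex-ante utility.

Consumers follow a PPE. A consumer who expects to buy at the lowest fraction $q$ of price draws has reservation price
$$\rho_t(q)=\frac{t(a+\Lambda q)+\Lambda P(q)}{b}.\tag{1}$$
The term $t\Lambda q$ is her attachment to the product. The term $\Lambda P(q)$ appears because payments that she expects hurt less.

**Lemma 1.** *The UPEs of type $t$ are the plans that buy at the lowest fraction $q$ of price draws, where*
$$p(q-)\le\rho_t(q)\le p(q+).\tag{2}$$
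*The plan $q$ yields ex-ante utility*
$$W_t(q)=tq(1-\Lambda+\Lambda q)-hP(q)+2\Lambda\int_0^qP.\tag{3}$$
*A PPE exists, and type $t$ never pays more than $bt/a$.*

We can therefore cap prices at some $\bar p>b\bar t/a$, a price at which nobody buys.

## 3 Demand and the Seller's Problem

Monotonicity of demand is not obvious here. Different types have different sets of credible plans, and $W_t$ need not satisfy single crossing.

**Proposition 1.** *Fix any policy. If $0<t<t'$, every PPE of $t'$ is at least as large as every PPE of $t$. No PPE of a positive type lies in the interior of an atom.*

Hence the PPE is unique for all but countably many types. Let $Q(t)$ be its right-continuous version and let $\bar q=Q(\bar t-)$. We call a quantile $x<\bar q$ *traded*, and we call $\tau(x)=\min\{t:Q(t)\ge x\}$ its *marginal buyer*.

Serving a consumer with probability $q$ costs at least $C(q)$. Assigning higher prices to higher costs attains this bound for all types at once. So the seller chooses $p$ to maximize
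$$V(p)=\int_0^{\bar t}\big[P(Q(t))-C(Q(t))\big]\,dF(t)=\int_0^{\bar q}\big[p(x)-c(x)\big]D(\tau(x))\,dx.\tag{4}$$

Suppose that the seller wants the types just above $t$ to raise their purchase probability from $r$ to $q$. How much can she charge for the additional draws? It is convenient to track
$$z_t(x)=t+\Lambda\big(tx+P(x)\big).\tag{5}$$

Her first instrument is a *ramp*, on which $p=\rho_t$. No type above $t$ can credibly stop on it. Her second instrument is an atom. Define
$$E_d(z)=(z+\sigma t)e^{kd}-\sigma t,\qquad A_d(z)=z\,\frac{h+\Lambda d}{h-\Lambda d},\qquad B_d(z)=\frac{z+\sigma t}{1-kd}-\sigma t.\tag{6}$$
A ramp of length $d$ moves $z$ to $E_d(z)$. An atom of length $d$ faces two constraints. The consumer must prefer accepting it to stopping before it, which caps the new level of $z$ at $A_d(z)$. She must also be willing to pay its price once she expects to, which caps the new level at $B_d(z)$.

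The best combination of a ramp followed by an atom, with total length $\Delta$, reaches
$$G_\Delta(z)=\max_{0\le d\le\Delta}\ \min\{A_d,B_d\}\big(E_{\Delta-d}(z)\big).\tag{7}$$
Let $\Gamma_t(r,P;q)$ be the corresponding expected payment at $q$, given the payment $P$ at $r$:
$$t+\Lambda\big(tq+\Gamma_t(r,P;q)\big)=G_{q-r}\big(t+\Lambda(tr+P)\big).\tag{8}$$

A *$t$-block* on $(r,q)$ is a ramp on $(r,s)$ followed by an atom on $(s,q)$, where $d=q-s$ attains the maximum in (7) and $P(q)=\Gamma_t(r,P(r);q)$. Either part may be empty.

A *ladder* is given by thresholds $0=t_0<t_1<\dots<t_n<t_{n+1}=\bar t$ and quantiles $0=q_0\le q_1\le\dots\le q_n\le1$. It uses a $t_j$-block on $(q_{j-1},q_j)$ and charges $\bar p$ above $q_n$. Its expected payments satisfy $P_0=0$ and $P_j=\Gamma_{t_j}(q_{j-1},P_{j-1};q_j)$.

**Proposition 2.** *Under a ladder, every type in $(t_j,t_{j+1})$ has the unique PPE $q_j$. The ladder's profit is therefore*
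$$\sum_{j=1}^n\big[P_j-P_{j-1}-C(q_j)+C(q_{j-1})\big]D(t_j).\tag{9}$$
*An optimal policy exists, and its profit is the supremum of (9) over all ladders.*

The recursion for $P_j$ plays the role of the usual envelope formula. It replaces the comparison of all personal equilibria of all types by one local condition per threshold.

## 4 Optimal Regular Prices and Sales

### 4.1 Moderate Cost Shocks

Let $K(q)=\Gamma_1(0,0;q)$ and $\kappa=K(1)$. Explicitly,
$$\kappa=\max_{0\le s\le1}\ \big\{S(s)+(1-s)R(s)\big\},\tag{10}$$
where
$$S(s)=\frac{a+b}{\Lambda}(e^{ks}-1)-s,\qquad R(s)=\min\Big\{1+\frac{2\Lambda S(s)}{1+\Lambda s},\ \frac{b+\Lambda S(s)}{a+\Lambda s}\Big\}.$$
Both $K$ and $\kappa$ depend only on $\eta$ and $\lambda$. Consider the condition
$$C(q)\ \ge\ \bar c\,K(q)/\kappa\qquad\text{for all }q\in[0,1].\tag{L}$$
It says that the Lorenz curve of costs lies above $K/\kappa$. It does not involve demand, and it holds for every constant cost.

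**Proposition 3.** *Suppose $\bar c<\kappa\bar t$, and let $M=\max_t(\kappa t-\bar c)D(t)$.*

*(a) If (L) holds, the maximal profit is $M$. Let $t^*$ attain $M$ and let $s^*$ attain (10). Then $s^*\in(0,1)$, and the following distribution is optimal:*
$$p(x)=\begin{cases}t^*\Big(\dfrac{a+b}{b}\,e^{kx}-1\Big)&\text{if }x<s^*,\\[2mm] t^*R(s^*)&\text{if }x>s^*.\end{cases}$$
*Types above $t^*$ always buy and types below $t^*$ never do. If (L) is strict on $(0,1)$, every optimal price distribution has this form.*

*(b) If (L) fails, there is a demand curve with $\bar c<\kappa\bar t$ for which the maximal profit exceeds $M$.*

*(c) We have $\kappa>1$. There is $\delta>0$, depending only on $\eta$ and $\lambda$, such that (L) is strict on $(0,1)$ whenever $c(1-)-c(0+)<\delta\bar c$.*

Under (L), the seller's problem separates. She chooses whom to serve as a classical monopolist with cost $\bar c/\kappa$ would. The frequency of sales, and their depth relative to the regular price, depend on loss aversion alone. Only the mean cost matters, and the price may be drawn independently of the realized cost.

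Screening through sales is unattractive for two reasons. Sales aimed at a low threshold are cheap, so they do little to raise the payments that higher types expect. Moreover, two short blocks extract no more than one long block.

As a numerical illustration, take $\eta=1$ and $\lambda=3$. Then $\kappa\approx1.22$ and $s^*\approx0.38$. Sale prices range from $0.5\,t^*$ to about $0.81\,t^*$, and the regular price is about $1.56\,t^*$. A classical monopolist with linear demand would pass half of every cost change into her price. Here, cost distributions that share a mean and satisfy (L) all lead to the same prices.

### 4.2 Arbitrary Cost Shocks

When (L) fails, the seller may want to serve fewer consumers in high-cost states, and she may use many thresholds. The division into sales and regular prices survives.

**Proposition 4.** *Suppose the maximal profit is positive. Every optimal policy has the following properties.*

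*(a) Almost every traded quantile $x$ with $p(x)>\tau(x)$ belongs to an atom.*

*(b) If $c(1-)<\bar t$, then $\bar q=1$, and the price distribution is purely atomic above some quantile $x_0<1$.*

*(c) The function $p$ is strictly increasing on some interval $(0,x_1)$ of traded quantiles.*

Thus prices can vary continuously only where they are bargains, in the sense that they do not exceed the marginal buyer's value. Such sales are always present. Higher prices are rigid, each being charged over a whole range of cost quantiles.

To see why, consider a stretch of length $\Delta$ on which prices vary smoothly and exceed the marginal buyer's value. That buyer is already so attached that she welcomes a higher purchase probability. The only constraint is that she be willing to pay. If the seller replaces the stretch by an atom, she can charge at every draw the reservation price reached at the *end* of the stretch. This gains an amount of order $\Delta^2$. Ignoring the differences in cost within the stretch loses an amount of smaller order.

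## 5 Conclusion

This paper adds to the literature on pricing to expectations-based loss-averse consumers (Heidhues and Kőszegi, 2005, 2008, 2014; Spiegler, 2012; Rosato, 2016; Hancart, 2022; Balzer and Rosato, 2025). We have shown that flexible sales and rigid regular prices do not depend on the seller knowing consumers' values. They survive downward-sloping demand and cost shocks of any size. Under (L), the threshold rule of classical monopoly theory returns, with values scaled by a constant.

Our analysis has limits. Like Heidhues and Kőszegi (2014), we consider posted prices chosen with commitment, and consumers who share the same piecewise-linear gain-loss utility. When (L) fails, Propositions 2 and 4 give the optimal profit as a supremum and describe the optimal policy, but not in closed form. In particular, we do not show that the number of regular prices is then finite.

## Appendix A

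Throughout, $t>0$ unless stated otherwise. From (1), (3) and (5) we have $b(t+\rho_t)=z_t+\sigma t$ and, almost everywhere,
$$z_t'=\Lambda(t+p),\qquad W_t'=2z_t-h(t+p)=h(\rho_t-p)+\sigma(\rho_t-t).\tag{A1}$$
We also have
$$\rho_t(q)>t\iff z_t(q)>ht\iff P(q)>t(1-q).\tag{A2}$$
Let $r<q$, let $\Delta=q-r$, and let $R$ be the average price on $(r,q)$. Since $z_t$ is convex, (A1) gives
$$W_t(q)-W_t(r)\le\Delta\big[2z_t(r)-(h-\Lambda\Delta)(t+R)\big],\tag{A3}$$
with equality if and only if $p$ is constant on $(r,q)$.

**Proof of Lemma 1**

Take a reference lottery with purchase probability $q$ and payment $\tilde m$. The gain from buying at price $x$ is
$$t(a+\Lambda q)-bx+\Lambda\,\mathbb E\min\{x,\tilde m\}.$$
This is continuous and strictly decreasing in $x$, so every UPE buys at the lowest draws. For such a plan the gain equals $b(\rho_t(q)-x)$ when $x\ge p(q-)$, which gives (2).

Expected gain-loss utility is $-\Lambda tq(1-q)$ in the product dimension. In the money dimension it is $-\Lambda(P(q)-\mathbb E\min\{m,\tilde m\})$, where $m$ and $\tilde m$ are independent copies of the payment. Since $\mathbb E\min\{m,\tilde m\}=2\int_0^qP$, we obtain (3).

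Two constructions will be used repeatedly.

- *Climbing.* If $p(r-)\le\rho_t(r)$, let $s$ be the smallest $x\ge r$ with $p(x+)\ge\rho_t(x)$. Then $s$ is the first UPE at or above $r$, and $p<\rho_t$ on $(r,s)$.
- *Descending.* If $p(r+)\ge\rho_t(r)$, let $s$ be the largest $x\le r$ with $p(x-)\le\rho_t(x)$. Then $s$ is a UPE, and $p>\rho_t$ on $(s,r)$.

Climbing from $0$ shows that a UPE exists. The set of pairs $(t,q)$ satisfying (2) is closed, so a PPE exists. Finally, (2) gives $p(q-)\le t+k\,p(q-)$, that is, $p(q-)\le bt/a$. ∎

**Lemma A1.** *Let $r<q$.*

*(i) If $p(r+)>0$ and $W_t(q)\ge W_t(r)$, then $W_{t'}(q)>W_{t'}(r)$ for all $t'>t$.*

*(ii) If $p(r+)\ge\rho_t(r)$ and $W_t(q)\ge W_t(r)$, then $\rho_t(q)>t$.*

*(iii) If $q$ is a PPE for $t$ and $p(r+)\ge\rho_t(r)$, then $W_t(q)\ge W_t(r)$.*

*(iv) If $r$ is a PPE for $t$ and $p(q-)\le\rho_t(q)$, then $W_t(r)\ge W_t(q)$.*

*Proof.* Write $z=z_t$, and let $\Delta$ and $R$ be as in (A3).

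(i) Let $u=\Lambda(1-q-r)$. From (A3) and $P(r)\le rR$ we get $2t\ge(1+u)(t+R)$. Since $R>0$, this forces $u<1$. By (3), the coefficient of $t$ in $W_t(q)-W_t(r)$ is $\Delta(1-u)>0$.

(ii) If $z(r)\ge ht$, then $z(q)>ht$ because $z$ is strictly increasing. If $z(r)<ht$, then
$$hR-z(r)\ge h\rho_t(r)-z(r)=\eta\,(ht-z(r))/b>0.$$
By (A3), $z(q)=z(r)+\Lambda\Delta(t+R)\ge h(t+R)-z(r)>ht$. In both cases (A2) gives the claim.

(iii) Suppose first that $\rho_t(r)\le t$. Descend from $r$ to a UPE $s$. On $(s,r)$ we have $W_t'<0$ by (A1), so $W_t(r)\le W_t(s)\le W_t(q)$.

Suppose next that $z(r)>ht$. On $(r,q)$ we have $p\le\rho_t(q)$, so $z'\le\ell:=k(z(q)+\sigma t)$. Hence $2\int_r^qz\ge(z(q)^2-z(r)^2)/\ell$, and (A1) gives
$$W_t(q)-W_t(r)\ge\frac{z(q)-z(r)}{b\ell}\,\big[\eta z(q)+bz(r)-h\sigma t\big].$$
The bracket is positive because $z(q)>z(r)>ht$ and $\sigma=\eta+b$.

(iv) Suppose $W_t(q)>W_t(r)$. Since $r$ is a UPE, (ii) gives $\rho_t(q)>t$. Climb from $q$ to a UPE $s$. On $(q,s)$ we have $W_t'>0$ by (A1). Thus $W_t(s)>W_t(r)$, a contradiction. ∎

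**Proof of Proposition 1**

Let $q$ be a PPE for $t$ and $r$ a PPE for $t'>t$, and suppose $r<q$. Then $p(r+)\ge\rho_{t'}(r)>\rho_t(r)>0$. Lemma A1(iii) and (i) give $W_{t'}(q)>W_{t'}(r)$. But $p(q-)\le\rho_t(q)<\rho_{t'}(q)$, so this contradicts Lemma A1(iv).

Now let a PPE $q$ lie in the interior of an atom. The atom's price is then $\rho_t(q)$. Since $\rho_t$ is increasing, Lemma A1(iii) and (iv) make $q$ a local maximum of $W_t$. By (A1), however, $W_t$ is strictly convex on an atom. ∎

Note that $Q(t)$ is always a UPE for $t$, by closedness of (2).

**Lemma A2.** *Let $z\ge t$.*

*(i) $\Gamma$ is continuous, and homogeneous of degree one in $(t,P)$. The increment $\Gamma_t(r,P;q)-P$ is nondecreasing in $P$, and positive if $q>r$.*

*(ii) $G_\Delta(G_{\Delta'}(z))\le G_{\Delta+\Delta'}(z)$ whenever $\Delta+\Delta'\le1$.*

*(iii) If $z\ge ht$, then $A_d(z)\ge B_d(z)$.*

*(iv) Consider a $t$-block on $(r,q)$ whose ramp ends at $s$.*

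- *If $s<q$, its atom price $R$ satisfies $\rho_t(s)<R\le\rho_t(q)$, and $W_t(q)\ge W_t(s)$. One of these two weak inequalities is an equality.*
- *If $s>r$, then $\rho_t(s)\le t$.*
- *If $r=0<q$, then $s>0$.*

*Proof.* (i) Each map in (6) is homogeneous in $(t,z)$ and affine in $z$ with slope at least one. A pure ramp has positive prices.

(ii) All the maps are increasing. Direct computation gives $E_xE_{x'}=E_{x+x'}$, $E_xB_d=B_dE_x$ and $E_xA_d\le A_dE_x$. We have $B_dB_{d'}\le B_{d+d'}$ because $(1-kd)(1-kd')\ge1-k(d+d')$. We have $A_dA_{d'}\le A_{d+d'}$ because $\log\frac{h+\Lambda d}{h-\Lambda d}$ is convex in $d$ and vanishes at $0$.

Let $d,d'$ be the maximizers in (7), and let $x=\Delta+\Delta'-d-d'$. Then $G_\Delta(G_{\Delta'}(z))$ is at most both $A_{d+d'}E_x(z)$ and $B_{d+d'}E_x(z)$.

(iii) We have
$$A_d(z)-z=\frac{2\Lambda dz}{h-\Lambda d},\qquad B_d(z)-z=\frac{\Lambda d(z+\sigma t)}{b-\Lambda d}.\tag{A4}$$
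So for $d>0$, $A_d(z)\ge B_d(z)$ if and only if $z(\sigma-\Lambda d)\ge\sigma t(h-\Lambda d)$. This holds for $z\ge ht$ because $\sigma>h$. It fails for $z=t$.

(iv) Let $\zeta=z_t(s)$ and $d=q-s$. If $d>0$, then $z_t(q)=\zeta+\Lambda d(t+R)$. Hence $z_t(q)\le B_d(\zeta)$ is equivalent to $R\le\rho_t(q)$. By (A3), $z_t(q)\le A_d(\zeta)$ is equivalent to $W_t(q)\ge W_t(s)$. One of the two binds by construction. Optimality of $d$ gives $z_t(q)\ge E_d(\zeta)>\zeta+\Lambda d(t+\rho_t(s))$, so $R>\rho_t(s)$.

Next, suppose $s>r$ and $\zeta>ht$. Shorten the ramp by a small $\epsilon>0$, so that it ends at a level $\zeta'\ge ht$. By (iii), the block now reaches $B_{d+\epsilon}(\zeta')>B_dE_\epsilon(\zeta')=B_d(\zeta)$. This contradicts optimality.

Finally, let $r=0$, so that the block starts at $z=t$. For $s$ near $0$ the minimum in (7) is $A_{q-s}E_s(t)$, by the proof of (iii). Its logarithmic derivative at $s=0$ is
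$$k(1+\sigma)-\frac{2h\Lambda}{h^2-\Lambda^2q^2}\ \ge\ \Lambda\Big(\frac ab-\frac1{1+2\Lambda}\Big)>0 .$$
So $s=0$ is not optimal. ∎

**Lemma A3.** *Fix any policy and $t\in(0,\bar t)$. Let $q=Q(t)$, and let $r<q$ satisfy $p(r-)\le\rho_t(r)$. Then $P(q)\le\Gamma_t(r,P(r);q)$, with equality only if $p$ is a $t$-block on $(r,q)$.*

The hypothesis on $r$ holds for $r=0$, for $r=Q(t-)$, and for $r=Q(t')$ with $t'<t$.

*Proof.* Let $t'\downarrow t$ through types whose PPE is $Q(t')$. Climb from $r$ to a UPE $s(t')\le Q(t')$ of type $t'$. Along a subsequence, $s(t')\to s\in[r,q]$. In the limit,
$$p\le\rho_t\ \text{ on }(r,s),\qquad W_t(q)\ge W_t(s),\qquad p(q-)\le\rho_t(q).$$
The first fact gives $z_t'\le k(z_t+\sigma t)$ on $(r,s)$, so $z_t(s)\le E_{s-r}(z_t(r))$. With $d=q-s$, the second fact and (A3) give $z_t(q)\le A_d(z_t(s))$. The third gives $z_t(q)\le B_d(z_t(s))$. Hence $z_t(q)\le G_{q-r}(z_t(r))$.

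Equality requires that $p=\rho_t$ on $(r,s)$, that $d$ be a maximizer, and that one of the last two bounds be tight. Either tight bound forces $p$ to be constant on $(s,q)$. ∎

**Proof of Proposition 2**

**Step 1: Behavior under a ladder.** Discard empty blocks, and let $s_i$ be the end of the ramp in block $i$. By Lemma A2(iv), prices are nondecreasing within each block. Block $i+1$ starts at a price of at least $\rho_{t_{i+1}}(q_i)>\rho_{t_i}(q_i)\ge p(q_i-)$. Prices within the blocks are at most $bt_n/a<\bar p$. So $p$ is a quantile function.

Let $q$ be a PPE for $t\in(t_j,t_{j+1})$. By Lemma 1, $q\le q_n$.

Suppose $q\in[q_{i-1},q_i)$ with $i\le j$. Then $p(q+)\ge\rho_t(q)>\rho_{t_i}(q)$, so $q\ge s_i$, and Proposition 1 gives $q=s_i$. Since $W_{t_i}(q_i)\ge W_{t_i}(s_i)$, Lemma A1(i) gives $W_t(q_i)>W_t(q)$. As $p(q_i-)\le\rho_t(q_i)$, this contradicts Lemma A1(iv).

Suppose $q\in(q_{i-1},q_i]$ with $i>j$. Then $p(q-)\le\rho_t(q)<\rho_{t_i}(q)$, so $q>s_i$, and Proposition 1 gives $q=q_i$. The atom price is below $\rho_{t_i}(q_i)$, so Lemma A2(iv) gives $W_{t_i}(q_i)=W_{t_i}(s_i)$. But $p(s_i+)\ge\rho_t(s_i)$, so Lemma A1(iii) and (i) give $W_{t_i}(q_i)>W_{t_i}(s_i)$, a contradiction.

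Hence $q=q_j$, and (9) follows.

**Step 2: Ladders approximate every policy.** Given a policy and a grid $t_1<\dots<t_n$, form the ladder with $q_j=Q(t_j)$. By Lemmas A3 and A2(i) and induction on $j$,
$$P_j-P_{j-1}\ge P(q_j)-P(q_{j-1}),\qquad\text{and so}\qquad P_j\ge P(q_j).\tag{A5}$$
Thus (9) is at least $\sum_j\big[\int_{q_{j-1}}^{q_j}(p-c)\big]D(t_j)$. For $x\in(q_{j-1},q_j]$ we have $\tau(x)\in[t_{j-1},t_j]$, and for traded $x>q_n$ we have $\tau(x)\ge t_n$. Since $D$ is uniformly continuous and $D(\bar t)=0$, the sum converges to $V(p)$ as the mesh vanishes.

**Step 3: Existence.** Take a maximizing sequence $p^n$ with demands $Q^n$. By Helly's theorem, we may assume that $p^n\to p$ at the continuity points of $p$ and that $Q^n\to Q^\infty$ pointwise. Then $P^n$, $\rho_t^n$ and $W_t^n$ converge uniformly.

Let $T$ be the set of types at which $Q^\infty$ is continuous and every $Q^n(t)$ is a PPE. Its complement is countable. Fix $t\in T$ and let $q=Q^\infty(t)$. Passing to the limit in (2) shows that $q$ is a UPE under $p$.

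Let $r<q$ be another UPE. Take $t'\in T$ slightly below $t$, so that $Q^\infty(t')>r$ and $p(r+)>\rho_{t'}(r)$. Take a continuity point $x$ of $p$ slightly above $r$. For large $n$ we have $x<Q^n(t')$ and $p^n(x+)\ge\rho^n_{t'}(x)$. Lemma A1(iii) gives $W^n_{t'}(Q^n(t'))\ge W^n_{t'}(x)$. Letting $n\to\infty$, then $x\downarrow r$, then $t'\uparrow t$ gives $W_t(q)\ge W_t(r)$.

For a UPE $r>q$, argue symmetrically with $t'\downarrow t$, $x\uparrow r$ and Lemma A1(iv). So $Q^\infty(t)$ is a PPE under $p$ for every $t\in T$. By dominated convergence, $V(p^n)\to V(p)$. ∎

**Proof of Proposition 3**

For $t=1$, the ramp starting at $0$ has price $\frac{a+b}{b}e^{kx}-1$ and expected payment $S(x)$. The bounds $A_{1-s}$ and $B_{1-s}$ give the two terms in $R(s)$. This proves (10).

The choice $s=0$ yields the value $1$ and is not optimal by Lemma A2(iv), so $s^*>0$ and $\kappa>1$. If $s^*=1$, the same lemma and (A2) would give $\kappa\le0$. So $s^*\in(0,1)$.

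**Part (a).** Fix a ladder. Let $\nu_j=(P_j-P_{j-1})/t_j\ge0$ and $N_j=\nu_1+\dots+\nu_j$. We claim that $N_j\le K(q_j)$.

Since thresholds increase, $P_{j-1}/t_j\le N_{j-1}$. Lemma A2(i) then gives $\nu_j\le\Gamma_1(q_{j-1},N_{j-1};q_j)-N_{j-1}$. By induction and Lemma A2(ii),
$$N_j\le\Gamma_1\big(q_{j-1},K(q_{j-1});q_j\big)\le K(q_j).$$
Lemma A2(i) and (ii) also give $K\le\kappa$.

It follows that $P_j-\bar cK(q_j)/\kappa\le\sum_{i\le j}\nu_i(t_i-\bar c/\kappa)$. Therefore
$$\sum_j\Big[P_j-\frac{\bar c}{\kappa}K(q_j)\Big]\big[F(t_{j+1})-F(t_j)\big]\ \le\ \sum_i\frac{\nu_i}{\kappa}(\kappa t_i-\bar c)D(t_i)\ \le\ M .$$
Apply this to the ladders in (A5) and let the mesh vanish. Every policy then satisfies
$$V(p)\le M-\int_0^{\bar t}\Big[C(Q(t))-\frac{\bar c}{\kappa}K(Q(t))\Big]dF(t).$$
Under (L), $V(p)\le M$. By Proposition 2, a single $t^*$-block on $(0,1)$ earns $M$. This block is the stated distribution.

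If (L) is strict on $(0,1)$, an optimal policy has $Q\in\{0,1\}$ almost everywhere. So $Q$ jumps from $0$ to $1$ at some type $t$, which is interior because $M>0$. Profit is $(P(1)-\bar c)D(t)$, and Lemma A3 gives $P(1)\le\kappa t$. Optimality forces $t$ to attain $M$ and $P(1)=\kappa t$. By Lemma A3, $p$ is a $t$-block.

**Part (b).** Suppose (L) fails at $q$, and choose $t$ with $C(q)/K(q)<t<\bar c/\kappa$. Let $F$ be uniform on $[0,\bar t]$. As $\bar t\downarrow\bar c/\kappa$, we have $M\to0$. A single $t$-block on $(0,q)$ earns $(tK(q)-C(q))D(t)$, which stays bounded away from zero.

**Part (c).** Let $\bar\rho(q)=(a+\Lambda q+\Lambda K(q))/b$ be the reservation price at the end of a $1$-block on $(0,q)$. No price in that block exceeds $\bar\rho(q)$, so $K(q)\le q\bar\rho(q)$. Continuing the block by a ramp, and using Lemma A2(ii), gives $\kappa>K(q)+(1-q)\bar\rho(q)$ for $q<1$. Hence, on $(0,1)$,
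$$\psi(q):=\frac{\kappa q-K(q)}{q(1-q)}>\bar\rho(q)-\frac{K(q)}{q}\ge0 .$$
As $q\to1$, the middle expression tends to $\bar\rho(1)-\kappa$. This is positive because the block on $(0,1)$ has nonconstant prices. As $q\to0$, we have $\liminf\psi\ge\kappa-a/b>0$. By continuity, $\delta:=\inf\psi/\kappa>0$. Finally,
$$C(q)\ge\bar cq-\big[c(1-)-c(0+)\big]\,q(1-q),$$
which exceeds $\bar cK(q)/\kappa$ on $(0,1)$ under the stated bound. ∎

**Proof of Proposition 4**

Let $p$ be optimal.

**Step 1: A replacement inequality.** Let $0<t_-<\hat t\le t_+<\bar t$, $r=Q(t_-)$ and $q=Q(t_+)$. We also allow $r=0$, with no $t_-$. Suppose $\hat P:=\Gamma_{\hat t}(r,P(r);q)\ge P(q)$. We claim that
$$\big[\hat P-P(q)\big]D(\hat t)\le\int_r^q\big[p(x)-c(x)\big]\big[D(\tau(x))-D(\hat t)\big]dx.\tag{A6}$$

Form a ladder that follows $Q$ on a fine grid up to $t_-$, has one $\hat t$-block on $(r,q)$, and follows $Q$ on a fine grid above $t_+$. By Lemma A2(i), the $\hat t$-block adds at least $\hat P-P(r)$ to the expected payment. Since $\hat P\ge P(q)$, the induction in (A5) goes through for all other blocks. As the mesh vanishes, the ladder's profit is asymptotically at least
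$$V(p)-\int_r^q(p-c)D(\tau)+\big[\hat P-P(r)-C(q)+C(r)\big]D(\hat t).$$
This cannot exceed $V(p)$, which gives (A6).

**Step 2: $Q(0)=0$.** Suppose $Q(0)>0$. Type $t$ pays at most $bt/a$, so $p=0$ on $(0,Q(0))$. Hence $P(Q(t))\le(Q(t)-Q(0))\,bt/a=o(t)$ as $t\downarrow0$.

Apply (A6) with $r=0$ and $\hat t=t_+=t$, as Lemma A3 permits. Here $\hat P=tK(Q(t))$, and the right-hand side is at most $P(Q(t))$. So $tK(Q(t))D(t)\le o(t)$, which is impossible because $K(Q(0))>0$.

**Step 3: Jumps of $Q$ are blocks.** Suppose $Q$ jumps at $t\in(0,\bar t)$ from $r$ to $q$. Apply (A6) with $\hat t=t_+=t$, and let $t_-\uparrow t$. Since $\tau=t$ on $(r,q)$, the right-hand side vanishes in the limit. So $\Gamma_t(r,P(r);q)\le P(q)$. By Lemma A3, $p$ is a $t$-block on $(r,q)$. By Lemma A2(iv), $p=\rho_t\le t=\tau$ on its ramp.

**Step 4: The range of $Q$.** Let $\mathcal R=\{Q(t):0<t<\bar t\}$. By Step 2, every traded $x>0$ outside $\mathcal R$ lies in one of the countably many intervals $[Q(t-),Q(t))$ with $t\in(0,\bar t)$.

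At almost every traded $x\in\mathcal R$, the set $\mathcal R$ has density one, $\tau$ has a finite derivative, and $p$ and $c$ are continuous. Fix such an $x$ and let $t=\tau(x)$. Then $x=Q(t)$, and (2) gives $p(x)=\rho_t(x)$. We show that $p(x)\le t$.

Suppose instead that $p(x)>t$. Let $\Delta\downarrow0$ with $x+\Delta\in\mathcal R$, and set
$$t_-=t,\quad t_+=\tau(x+\Delta),\quad \hat t=\frac{t+t_+}{2},\quad g=\tau'(x)\,\frac{a+\Lambda x}{b},\quad \gamma=k\,(t+p(x))>0 .$$

For $y\in(x,x+\Delta)$, let $y^+=Q(\tau(y))$, the first point of $\mathcal R$ at or above $y$. Density one gives $y^+-y=o(\Delta)$ uniformly in $y$. By (2) and (1),
$$p(y-)\le\rho_{\tau(y)}(y^+)=p(x)+(g+\gamma)(y-x)+o(\Delta).$$
Hence
$$P(x+\Delta)-P(x)\le p(x)\Delta+(g+\gamma)\Delta^2/2+o(\Delta^2).$$

For small $\Delta$ we have $z_{\hat t}(x)>h\hat t$, by (A2). By Lemma A2(iii), the choice $d=\Delta$ in (7) then reaches $B_\Delta(z_{\hat t}(x))$. This corresponds to the atom price
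$$\frac{\hat t+\rho_{\hat t}(x)}{1-k\Delta}-\hat t=p(x)+g\Delta/2+\gamma\Delta+o(\Delta).$$
Therefore $\hat P-P(x+\Delta)\ge\gamma\Delta^2/2+o(\Delta^2)$, and (A6) applies.

On $(x,x+\Delta)$, the margin $p-c$ equals its value at $x$ up to $o(1)$, and
$$D(\tau(y))-D(\hat t)=-f(t)\,\tau'(x)\,(y-x-\Delta/2)+o(\Delta).$$
The linear term integrates to zero, so the right-hand side of (A6) is $o(\Delta^2)$. Since $D(t)>0$, this contradicts (A6).

Steps 3 and 4 show that almost every traded $x$ outside the atoms satisfies
$$p(x)=\rho_{\tau(x)}(x)\le\tau(x).\tag{A7}$$
This proves (a).

**Step 5: Part (b).** Take any type $t$, any $r<1$ and $P\ge0$, and let $d=1-r$. Then $z=t+\Lambda(tr+P)\ge t(h-\Lambda d)$. Both increments in (A4) are thus at least $2\Lambda dt$. Hence $\Gamma_t(r,P;1)\ge P+t(1-r)$.

Suppose $\bar q<1$. Consider ladders that follow $Q$ on a fine grid up to $t$ and end with one block reaching quantile $1$, at a threshold just above $t$. As in Step 1, optimality of $p$ gives
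$$(1-Q(t))\big(t-c(1-)\big)D(t)\le\int_{Q(t)}^{\bar q}(p-c)D(\tau)\le(\bar q-Q(t))\,\bar p\,D(t).$$
Dividing by $D(t)$ and letting $t\uparrow\bar t$ contradicts $c(1-)<\bar t$. So $\bar q=1$.

By (A7) and (A2), almost every $x$ outside the atoms satisfies $P(x)\le\bar t(1-x)$. Since $P(1)>0$, this inequality fails for all $x$ above some $x_0<1$.

**Step 6: Part (c).** By Proposition 1, no point of $\mathcal R$ lies in the interior of an atom. So every traded atom lies within a jump of $Q$. By Step 3, it lies within the atom $(s,q)$ of a $t$-block.

Lemmas A2(iv) and A1(ii), together with (A2), give $P(q)>t(1-q)$. Lemma 1 gives $P(q)\le qbt/a$. Hence $q>a/(a+b)$.

Distinct blocks are disjoint, so at most one such atom starts below $a/(a+b)$. By Lemma A2(iv), it does not start at $0$. Positive profit implies $\bar q>0$. Therefore $p$ is strictly increasing on some interval $(0,x_1)$ of traded quantiles. ∎

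## References

Balzer, B., and A. Rosato (2025). Never say never: Optimal exclusion and reserve prices with expectations-based loss-averse buyers. *Journal of Economic Theory* 228, 106045. arXiv:2210.10938.

Eichenbaum, M., N. Jaimovich, and S. Rebelo (2011). Reference prices, costs, and nominal rigidities. *American Economic Review* 101.

Hancart, N. (2022). Managing the expectations of buyers with reference-dependent preferences. Working paper.

Heidhues, P., and B. Kőszegi (2005). The impact of consumer loss aversion on pricing. CEPR Discussion Paper 4849.

Heidhues, P., and B. Kőszegi (2008). Competition and price variation when consumers are loss averse. *American Economic Review* 98.

Heidhues, P., and B. Kőszegi (2014). Regular prices and sales. *Theoretical Economics* 9, 217–251.

Kőszegi, B., and M. Rabin (2006). A model of reference-dependent preferences. *Quarterly Journal of Economics* 121.

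Kőszegi, B., and M. Rabin (2007). Reference-dependent risk attitudes. *American Economic Review* 97.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Nakamura, E., and J. Steinsson (2008). Five facts about prices: A reevaluation of menu cost models. *Quarterly Journal of Economics* 123.

Riley, J., and R. Zeckhauser (1983). Optimal selling strategies: When to haggle, when to hold firm. *Quarterly Journal of Economics* 98.

Rosato, A. (2016). Selling substitute goods to loss-averse consumers: Limited availability, bargains, and rip-offs. *RAND Journal of Economics* 47.

Spiegler, R. (2012). Monopoly pricing when consumers are antagonized by unexpected price increases: A "cover version" of the Heidhues–Kőszegi–Rabin model. *Economic Theory* 51.
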